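\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ir}{\mathrm{ir}}
\newcommand{\IR}{\mathrm{IR}}
\newcommand{\drop}{\mathsf{drop}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\COIR}{\textsc{Co-MaxIR}}
\newcommand{\COir}{\textsc{Co-MinMaxIR}}

\title{Below the $2^n$-Barrier for \textsc{Irredundance}:\\
One Branching Lemma for Both Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brankovic et al.\ showed that the irredundance numbers $\ir(G)$ and $\IR(G)$
of an $n$-vertex graph can be computed faster than by trying all $2^n$ subsets.
They used two parameterized algorithms, with running times $\Oh^*(3.841^k)$ and
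$\Oh^*(3.069^k)$, each supported by a long case analysis. We give a short,
self-contained proof of a stronger statement: all maximal irredundant sets of
size at least $n-k$ can be listed in time $\Oh^*(3^k)$ and polynomial space.
It follows that both numbers can be computed in time $\Oh^*(1.953^n)$. The
proof rests on one lemma with four cases, each verified by adding a few
fractions.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices. A set $I\subseteq V$ is
\emph{irredundant} if for every $v\in I$ some closed neighborhood $N[u]$ meets
$I$ in exactly $\{v\}$. The smallest and the largest size of an
inclusion-maximal irredundant set are the \emph{irredundance numbers} $\ir(G)$
and $\IR(G)$. Subsets of irredundant sets are irredundant, so maximality can be
tested by trying to add one vertex at a time. Hence both numbers can be found
in time $\Oh^*(2^n)$, where $\Oh^*$ suppresses polynomial factors.

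Brankovic et al.~\cite{BFK09} beat this bound by way of the parameter $k$ that
counts the vertices outside the set. They study the problems \COIR\ (is
$\IR(G)\ge n-k$?), \COir\ (is $\ir(G)\le n-k$?) and \textsc{exact} \COir\ (is
$\ir(G)=n-k$?). Their first algorithm yields the bound $\Oh^*(3.841^k)$ for
\COIR\ and \textsc{exact} \COir, and $\Oh^*(1.99914^n)$ for both numbers. Their
second yields $\Oh^*(3.069^k)$ for \COIR\ and $\Oh^*(1.96^n)$ for $\IR(G)$. It
maintains seven kinds of labels, applies thirteen reduction rules, and is
analyzed through a table of recurrences with numerically tuned weights.

Independently, Cygan, Pilipczuk and Wojtaszczyk~\cite{CPW09} expressed $\IR(G)$
as the size of a maximum induced matching in a bipartite graph on $2n$
vertices, and obtained time $\Oh(1.9657^n)$ with eight rules. Since a maximal
induced matching need not correspond to a maximal irredundant set, they treated
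$\ir(G)$ by a separate argument, which gives $\Oh(1.999956^n)$. The two papers
have a joint journal version~\cite{BBC11}.

Through this reduction, later work on induced matchings gives better bounds for
the upper number: $\Oh^*(1.892^n)$ from~\cite{XT17}, and $\Oh^*(2.811^k)$ from
the nine branching steps of~\cite{LX23}. A recent preprint on
subexponential-time algorithms also treats induced matchings, by reduction to
3-CNF queries~\cite{CJZ26}. In these routes the difficulty lies in the
algorithm that is invoked. Our aim is a proof that is short from first
principles, and we claim no record for the upper number.

\paragraph{Our contribution.}
Firstly, we list all maximal irredundant sets of size at least $n-k$ in time
$\Oh^*(3^k)$ (Theorem~\ref{thm:main}). We use the bipartite graph
of~\cite{CPW09}, but require maximality of the vertex set instead of the
matching. This property survives our branching steps, so one algorithm serves
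both numbers and needs no labels. A vertex outside the solution is charged a
factor $\frac12$ on one side of the bipartite graph and $\frac23$ on the other.
The product of these factors explains the base~$3$.

Secondly, we deduce all the running times of~\cite{BFK09} quoted above, each
with a smaller base (Corollaries~\ref{cor:exact} and~\ref{cor:param}).

Several ingredients are borrowed. The imagery of kings and gardens is
from~\cite{BFK09}. So are the reduction in Lemma~\ref{lem:kernel}, which we
reprove, and the use of the win-win step (see also~\cite{RS06}) in
Corollary~\ref{cor:exact}. Our Cases~2 and~3 are relatives of the rules for
degrees one and two in~\cite{CPW09}. Those rules rely on exchange arguments,
which are not available when every solution has to be found. Weighting the two
sides of an incidence graph differently is familiar from Measure \&
Conquer~\cite{FGK09}, and branching around a vertex of minimum degree from the
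counting of maximal independent sets~\cite{Woo11}.

\section{Preliminaries and a Linear Kernel}

\begin{definition}
Let $H$ be a bipartite graph with sides $A$ and $B$. We call the vertices of
$A$ \emph{candidates} and those of $B$ \emph{plots}. For $I\subseteq A$, a plot
$b$ is \emph{private} for $a\in I$ if $N(b)\cap I=\{a\}$. The set $I$ is
\emph{irredundant} if each of its members has a private plot. A
\emph{solution} of $H$ is an inclusion-maximal irredundant subset of $A$. Two
distinct plots are \emph{twins} if they have the same neighborhood.
\end{definition}

Given $G$, let $H_G$ have one candidate and one plot for each vertex of $G$,
with the candidate $v$ adjacent to the plot $u$ if and only if $v\in N_G[u]$.
The solutions of $H_G$ are precisely the maximal irredundant sets of $G$.

The next lemma is needed only for the last claim of Corollary~\ref{cor:param}.

\begin{lemma}\label{lem:kernel}
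An instance $(G,k)$ of \COir\ or \textsc{exact} \COir\ can be decided, or
reduced to one with the same $k$ and at most $2k$ vertices, in polynomial time.
\end{lemma}

\begin{proof}
Deleting an isolated vertex lowers both $n$ and $\ir(G)$ by one, so assume that
there is none. Then a maximal independent set and its complement are both
dominating, and one of them contains a minimal dominating set $D$ with
$|D|\le n/2$. By minimality, $D$ is irredundant. It is maximal irredundant
because every plot already has a neighbor in $D$. So if $n>2k$, then
$\ir(G)\le n/2<n-k$, which answers both questions.
\end{proof}

\section{A Simple Algorithm For Listing Maximal Irredundant Sets}

Give every candidate the \emph{weight} $\frac12$ and every plot the weight
$\frac23$. The algorithm takes $H$ apart with two operations.
\begin{itemize}
\item $\drop(v)$ deletes the vertex $v$. Its weight is the weight of $v$.
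\item $\pair(a,b)$, for a candidate $a$ and an adjacent plot $b$, records $a$
as a \emph{king} with \emph{garden} $b$ and deletes $N(a)\cup N(b)$. Its weight
is the product of the weights of the deleted vertices other than $a$ and $b$,
namely
\[
  \left(\tfrac12\right)^{\deg(b)-1}\left(\tfrac23\right)^{\deg(a)-1}.
\]
\end{itemize}
Neighborhoods and degrees refer to the graph in which the operation is carried
out. The following operations are called \emph{safe} for a solution $I$:
dropping a candidate outside $I$; dropping a plot that is isolated or has a
twin; and pairing some $a\in I$ with one of its private plots.

\begin{lemma}\label{lem:safe}
After an operation that is safe for a solution $I$, the set $I$ (without the
new king, if there is one) is a solution of the remaining graph.
\end{lemma}

\begin{proof}
The irredundant sets of $H-a$ are those of $H$ that avoid $a$. Dropping a plot
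that is isolated or has a twin does not change the irredundant sets at all.

Let $H'$ result from $\pair(a,b)$, and let $J\subseteq A\setminus N(b)$. With
respect to $J\cup\{a\}$ in $H$, the plot $b$ is private for $a$, and each
member of $J$ has the same private plots as it has with respect to $J$ in
$H'$. So $J$ is irredundant in $H'$ if and only if $J\cup\{a\}$ is irredundant
in $H$. As $I\setminus\{a\}\subseteq A\setminus N(b)$, the claim follows.
\end{proof}

A \emph{branch} is a nonempty sequence of operations, and its weight is the
product of their weights. It is \emph{safe} for $I$ if each operation in turn
is safe for what remains of $I$. We write $\drop(u,v,\dots)$ for consecutive
drops.

\begin{lemma}\label{lem:branch}
For every bipartite graph $H$ with at least one vertex, one can compute in
polynomial time a list of branches of total weight at most $1$ that contains a
safe branch for every solution of $H$.
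\end{lemma}

\begin{proof}
We use the first case that applies. Throughout, $I$ is an arbitrary solution.

\medskip\noindent
\textbf{Case 1.} \emph{Some vertex is isolated, or some plot has a twin.}

The only branch drops this vertex. An isolated candidate is never in $I$, so
the branch is safe.

\medskip\noindent
\textbf{Case 2.} \emph{A candidate $a$ is adjacent to a plot $b$, and one of
them has degree one.}

If $a\in I$, then $b$ is private for $a$, so $\pair(a,b)$ is safe. If both
degrees are one, then $a\in I$ by maximality, and this branch of weight $1$
suffices. If only $a$ has degree one, we add the branch $\drop(a)$, for a total
of at most $\frac12+\frac12$. If only $b$ has degree one, we add $\drop(a,b)$,
for a total of at most $\frac23+\frac13$.

\medskip\noindent
From now on, all degrees are at least two.

\medskip\noindent
\textbf{Case 3.} \emph{There is a plot $b$ with $N(b)=\{a,c\}$ and
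$\deg(a)=\deg(c)=2$.}

Write $N(a)=\{b,p\}$ and $N(c)=\{b,q\}$. If $I$ contains exactly one of $a$ and
$c$, then $\pair(a,b)$ or $\pair(c,b)$ is safe. These branches weigh $\frac13$
each, which leaves $\frac13$ for the other two possibilities.

If $a,c\notin I$, then $\drop(a,c,b)$ is safe and weighs $\frac16$.
If $a,c\in I$, then $p$ is private for $a$ and $q$ is private for $c$. This
requires $p\ne q$, and we list no branch for it otherwise. For $p\neq q$ we
list $\pair(a,p)$ followed by $\pair(c,q)$. Apart from the two kings and their
gardens, this deletes the plot $b$ and the candidates in
$R=(N(p)\cup N(q))\setminus\{a,c\}$. Its weight is therefore
$\frac23\cdot2^{-|R|}$, which is at most $\frac16$ if $|R|\ge2$.

It remains to consider $p\ne q$ and $|R|\le1$. Since all degrees are at least
two, $N(p)=\{a,e\}$ and $N(q)=\{c,e\}$ for some candidate $e$, and the last
branch weighs $\frac13$. But now we may omit $\drop(a,c,b)$. Indeed, if
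$a,c\notin I$, then $I\cup\{a\}$ is irredundant, contrary to maximality: $b$ is
private for $a$, and the only member of $I$ that could lose a private plot is
$e$, which keeps $q$.

\medskip\noindent
\textbf{Case 4.} \emph{None of the above.}

Among the candidates, choose $a$ of minimum degree $d\ge 2$. Let
$b_1,\dots,b_t$ be its neighbors of degree two, where $0\le t\le d$, and write
$N(b_i)=\{a,c_i\}$. The $c_i$ are distinct because there are no twins. Each has
degree at least three: by the choice of $a$ if $d\ge3$, and because Case~3 does
not apply if $d=2$. The branches are:
\begin{enumerate}
\item[(a)] $\pair(a,b)$, for each $b\in N(a)$;
\item[(b)] $\drop(a,c_1,b_1,\dots,c_{i-1},b_{i-1})$ followed by
$\pair(c_i,b_i)$, for each $1\le i\le t$;
\item[(c)] $\drop(a,c_1,b_1,\dots,c_t,b_t)$, but only if $t<d$.
\end{enumerate}
If $a\in I$, then a branch in (a) is safe. If $a\notin I$ and $i$ is the least
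index with $c_i\in I$, then the $i$th branch in (b) is safe. Finally, suppose
that $I$ contains none of $a,c_1,\dots,c_t$. If $t=d$, then no plot in $N(a)$
has a neighbor in $I$, and $a$ could be added to $I$. So $t<d$, and (c) is
safe.

We add up the weights. The sequence $d(\frac23)^{d-1}$ equals $\frac43$ at
$d=2$ and does not increase afterwards. Hence the branches in (a) weigh at most
\[
  \Bigl(\frac23\Bigr)^{d-1}\Bigl(\frac t2+\frac{d-t}4\Bigr)
  \;\le\;\frac{4}{3d}\cdot\frac{d+t}{4}\;=\;\frac13+\frac{t}{3d}.
\]
When the $i$th branch in (b) pairs $c_i$ with $b_i$, the plot $b_i$ has degree
one and $c_i$ still has all its neighbors. Hence the branches in (b) weigh at
most
\[
  \sum_{i=1}^{t}\frac12\cdot\Bigl(\frac13\Bigr)^{i-1}\cdot\Bigl(\frac23\Bigr)^{2}
  \;=\;\frac13-\frac{3^{-t}}{3}.
\]
If $t=d$, the two bounds sum to less than $1$. If $t<d$, then (c) contributes
$3^{-t}/2$. Using $d\ge t+1$ and $3^t\ge t+1$, the total is at most
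\[
  \frac23+\frac{t}{3d}+\frac{3^{-t}}{6}
  \;\le\;\frac23+\frac{t}{3(t+1)}+\frac{1}{6(t+1)}\;<\;1.\qedhere
\]
\end{proof}

The algorithm follows these branches until the accumulated weight $w$ becomes
too small. It is started as $\textsc{List}(H_G,\emptyset,1)$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
Algorithm $\textsc{List}(H,K,w)$:\\
Input: remaining graph $H$, kings $K$, weight $w$ (with $G$ and $k$ fixed)

\smallskip
01: \textbf{if} $w<3^{-k}$ \textbf{then} return.\\
02: \textbf{if} $H$ has no vertices \textbf{then}\\
03: \qquad output $K$ if it is a maximal irredundant set of $G$; return.\\
04: \textbf{for} each branch $\beta$ that Lemma~\ref{lem:branch} lists for $H$
\textbf{do}\\
05: \qquad $\textsc{List}\bigl(H\text{ after }\beta,\;
K\cup\{\text{kings of }\beta\},\; w\cdot\text{weight}(\beta)\bigr)$.
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:main}
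An $n$-vertex graph has at most $3^k$ maximal irredundant sets of size at least
$n-k$. They can be listed, possibly with repetitions, in time $\Oh^*(3^k)$ and
polynomial space.
\end{theorem}

\begin{proof}
Consider first the search tree without the cutoff in Line~1. Every branch
deletes a vertex, so the depth is at most $2n$. By Lemma~\ref{lem:branch}, the
weights of the children of a node sum to at most its own weight. Thus the nodes
at any one depth have total weight at most $1$, and so do the leaves.

On the way to a leaf with kings $K$, every vertex of $H_G$ is deleted, and all
but the $|K|$ kings and their $|K|$ gardens contribute their weight exactly
once. So the leaf has weight
\[
  \left(\tfrac12\right)^{n-|K|}\left(\tfrac23\right)^{n-|K|}=3^{-(n-|K|)},
\]
which is at least $3^{-k}$ if and only if $|K|\ge n-k$. By
Lemmas~\ref{lem:safe} and~\ref{lem:branch}, for any maximal irredundant set $I$
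we can follow safe branches from the root to a leaf with $K=I$. Hence there are
at most $3^k$ such sets with $|I|\ge n-k$. Weights never increase along a path,
so Line~1 cuts off none of them, and the output is as claimed.

At each depth, at most $3^k$ calls get past Line~1. Each of them does
polynomial work and makes polynomially many calls. The search is depth-first,
so it needs only polynomial space.
\end{proof}

\section{Computing The Irredundance Numbers}

\begin{corollary}\label{cor:exact}
All maximal irredundant sets of an $n$-vertex graph $G$ can be listed, and hence
$\ir(G)$ and $\IR(G)$ can be computed, in time $\Oh^*(1.953^n)$ and polynomial
space.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $k=\lfloor0.609n\rfloor$, noting that
$3^{0.609}<1.953$. The sets that it misses have fewer than $\rho n$ elements,
where $\rho=0.391$, and we test all subsets that small directly. Each has
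probability at least $\rho^{\rho n}(1-\rho)^{(1-\rho)n}$ when vertices are
picked independently with probability $\rho$. So there are at most
$\bigl(\rho^{-\rho}(1-\rho)^{-(1-\rho)}\bigr)^n\le 1.953^n$ of them.
\end{proof}

\begin{corollary}\label{cor:param}
In time $\Oh^*(3^k)$ one can solve \COIR\ and decide whether $G$ has a maximal
irredundant set of size exactly $n-k$. In time $\Oh^*(3.815^k)$ one can solve
\COir\ and \textsc{exact} \COir.
\end{corollary}

\begin{proof}
The first two answers can be read off the list of Theorem~\ref{thm:main}. For
the other two, Lemma~\ref{lem:kernel} lets us assume $n\le2k$. Then
Corollary~\ref{cor:exact} computes $\ir(G)$ in time $\Oh^*(1.953^{2k})$, and
$1.953^2<3.815$.
\end{proof}

\section{Conclusions}

One listing algorithm replaces both algorithms of~\cite{BFK09}. Its analysis
uses nothing about $H_G$ except that each side has $n$ vertices, and in this
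generality the base $3$ is optimal. A disjoint union of $k$ six-cycles has
$n=3k$ vertices on each side and $3^k$ solutions of size $n-k$.

A six-cycle is not of the form $H_G$, however. For graphs, a disjoint union of
$k$ edges has $2^k$ maximal irredundant sets of size $n-k$, so the best base in
Theorem~\ref{thm:main} lies between $2$ and $3$. We leave open whether the
symmetry of $H_G$ can be used to lower it with an equally short argument.

\end{document}
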